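# Sequential Channel Synthesis via Random Tree Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu and Anantharam found a single-letter formula for the least divergence per symbol with which a channel can be synthesized when both terminals must act without delay. We give a short proof of their theorem. It replaces their block-Markov scheme by one random tree code, whose analysis needs only Jensen's inequality and Kolmogorov's maximal inequality. The proof dispenses with their assumption on the target distribution and shows that the limit is approached at rate $O(n^{-1/2})$. The same code covers interactive communication. With a second layer of labels, it closes the gap between their bounds for the broadcast problem.

## I. Introduction

Distributed synthesis of random variables began with Wyner [1], who asked how much shared randomness two agents need in order to produce approximately i.i.d. samples of a given pair. In channel synthesis, one agent observes a source and sends a message, from which the other must imitate the output of a prescribed channel. Bennett et al. [2] treated the case of unlimited shared randomness, and Cuff [3] determined the tradeoff between communication and shared randomness. In these works the encoder sees a whole block of the source before it speaks.

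Yu and Anantharam [4] introduced the sequential problem, in which each output is due before the next source symbol arrives. Their main result [4, Theorem 1] expresses the optimal Kullback–Leibler divergence per symbol as a minimization under an entropy constraint. A constraint of the same kind appeared earlier in the work of Gossner and Tomala [5] on repeated games. Valizadeh and Gohari [6] simplified the proof in [5] by means of hashing and source simulation.

These proofs all cut time into blocks, extract shared randomness from one block, and spend it in the next. In [4], extraction uses a binning codebook and a Rényi bound for privacy amplification. Spending uses a second codebook of typical sequences and a Rényi bound for resolvability. The proof also needs a special first block, a supersymbol construction for time sharing, and a continuity argument for the case of equality in the constraint. The first block and the continuity argument require an assumption on the target distribution.

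In this paper we show that the randomness need not be extracted at all. The terminals use their entire shared history as an address in a table of independent random labels. Averaged over the table, the resulting process is exactly i.i.d. The loss from fixing the table is controlled by the maximum of a random walk, and the entropy constraint says precisely that this walk has nonpositive drift. None of the steps listed above is needed.

The ingredients have precedents. Random tree codes are classical in source coding; see Jelinek [7] and Merhav [8]. Averaging over the unused codewords inside a logarithm is the method of Hou and Kramer [9] for block resolvability. Conditioning on one path of a tree, and sorting the other paths by where they leave it, is the spine method of Lyons, Pemantle and Peres [10] and Lyons [11]. Our contribution is to combine these ideas into a direct achievability proof. The converse and cardinality arguments are those of [4], slightly shortened, and we include them in full.

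### A. Problem Formulation

All alphabets are finite. The source $\{X_k\}$ is i.i.d. with law $\pi_X$. The common randomness $\{W_k\}$ is i.i.d. with law $P_W$ and is independent of the source. At epoch $k$, Alice draws a message $B_k\in\mathcal B$ from a kernel $P_{B_k|W^kX^kB^{k-1}}$. Bob then draws $Y_k$ from a kernel $P_{Y_k|W^kB^kY^{k-1}}$. A *code* of length $n$ is a choice of these kernels for $k\le n$. For a target $\pi_{XY}=\pi_X\pi_{Y|X}$, put

$$
\Gamma^{(n)}:=\inf_{\text{codes}}D\big(P_{Y^n|X^n}\|\pi_{Y|X}^n|\pi_X^n\big)=\inf_{\text{codes}}D\big(P_{X^nY^n}\|\pi_{XY}^n\big),
\qquad
\Gamma(\pi_{XY},P_W):=\lim_{n\to\infty}\frac{\Gamma^{(n)}}{n}. \tag{1}
$$

The existence of the limit will follow from our bounds.

### B. Notation

We write $x^k=(x_1,\dots,x_k)$, with $x^0$ the empty string, and $[n]=\{1,\dots,n\}$. Logarithms are natural. Conditional divergence is $D(P_{Y|X}\|Q_{Y|X}|P_X):=D(P_XP_{Y|X}\|P_XQ_{Y|X})$. The letter $P$ denotes the law induced by a code, and $Q$ denotes a single-letter law. Subscripts are dropped when the arguments identify them, as in $Q(u|v)$. The entropy of $P_W$ is written $H(W)$.

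## II. The Point-to-point Case

Let $U,V$ be auxiliary variables on arbitrary finite alphabets. Call a law $Q$ of $(V,U,X,B,Y)$ *feasible* if it has the form

$$
Q=\pi_X\,Q_{UV}\,Q_{B|XUV}\,Q_{Y|BUV} \tag{2}
$$

and satisfies

$$
H(U|V)\le H(BU|XYV)+H(W). \tag{3}
$$

Define

$$
\Delta=\Delta(\pi_{XY},P_W):=\inf_{Q\text{ feasible}}D\big(Q_{Y|XV}\|\pi_{Y|X}|\pi_XQ_V\big)\in[0,\infty]. \tag{4}
$$

We call the divergence in (4) the *cost* of $Q$. Appendix A contains the whole proof of the next theorem.

**Theorem 1.** *For every $\pi_{XY}$ and $P_W$,*

$$
\Gamma(\pi_{XY},P_W)=\Delta(\pi_{XY},P_W).
$$

*The infimum in (4) is attained with $|\mathcal V|\le2$ and $|\mathcal U|\le|\mathcal X||\mathcal Y|$. Moreover, there is a constant $\sigma<\infty$ such that, for all $n\ge1$,*

$$
n\Delta\le\Gamma^{(n)}\le n\Delta+2\sigma\sqrt n+\log\big(n|\mathcal X||\mathcal Y|\big). \tag{5}
$$

*Remark 1.* This contains [4, Theorem 1]. That theorem gives $\Gamma=\Delta$, with $|\mathcal V|\le2$ and $|\mathcal U|\le2|\mathcal X||\mathcal Y|$, assuming that $|\mathcal B|\ge2$ and that some $y$ has $\pi_{Y|X}(y|x)>0$ for every $x$ in the support of $\pi_X$.

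The next two sections apply the method to the other networks studied in [4]. Theorem 1 does not depend on them.

## III. The Broadcast Case

Suppose that a second receiver, Charles, also sees $W^k$ and $B^k$, and draws $Z_k$ from a kernel $P_{Z_k|W^kB^kZ^{k-1}}$. Alice and Bob share a further i.i.d. sequence $\{\hat W_k\}$, independent of $\{(X_k,W_k)\}$ and hidden from Charles. Their kernels at epoch $k$ may also depend on $\hat W^k$. Define $\Gamma(\pi_{XYZ},P_WP_{\hat W})$ as in (1), with $(Y,Z)$ in place of $Y$.

Here a law is feasible if it has the form

$$
Q=\pi_X\,Q_{U\hat UV}\,Q_{B|XU\hat UV}\,Q_{Y|BU\hat UV}\,Q_{Z|BUV} \tag{6}
$$

and satisfies

$$
\begin{aligned}
H(U|V)&\le H(BU|XYZV)+H(W),\\
H(U\hat U|V)&\le H(BU\hat U|XYZV)+H(W)+H(\hat W).
\end{aligned} \tag{7}
$$

In [4, Theorem 3], these laws give a lower bound, while the upper bound has a more restrictive first constraint. We show in Appendix B that the lower bound is exact.

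**Theorem 2.** *For every $\pi_{XYZ}$, $P_W$ and $P_{\hat W}$,*

$$
\Gamma(\pi_{XYZ},P_WP_{\hat W})=\inf_{Q\text{ feasible}}D\big(Q_{YZ|XV}\|\pi_{YZ|X}|\pi_XQ_V\big).
$$

## IV. The Interactive Communication Case

Now Alice observes $S_k$ and Bob observes $X_k$, where the pairs $(S_k,X_k)$ are i.i.d. with law $\pi_{SX}$ and independent of $\{W_k\}$. At epoch $k$ they exchange messages $A_k\in\mathcal A$ and $B_k\in\mathcal B$ simultaneously. Then Alice outputs $Y_k$ and Bob outputs $Z_k$. Each action is a random function of $W^k$, the messages already exchanged, and the acting terminal's own source symbols and outputs so far. Define $\Gamma(\pi_{SXYZ},P_W)$ as in (1), with source $(S,X)$ and output $(Y,Z)$.

A law is now feasible if it has the form

$$
Q=\pi_{SX}\,Q_{UV}\,Q_{A|SUV}\,Q_{B|XUV}\,Q_{Y|ABSUV}\,Q_{Z|ABXUV} \tag{8}
$$

and satisfies $H(U|V)\le H(ABU|SXYZV)+H(W)$. Appendix C proves the following.

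**Theorem 3.** *For every $\pi_{SXYZ}$ and $P_W$,*

$$
\Gamma(\pi_{SXYZ},P_W)=\inf_{Q\text{ feasible}}D\big(Q_{YZ|SXV}\|\pi_{YZ|SX}|\pi_{SX}Q_V\big).
$$

*Remark 2.* The factorization (8) is the one derived in the converse of [4, Theorem 4]. The statement printed there omits $S$ and $X$ from the two output kernels.

## Appendix A. Proof of Theorem 1

Write $O:=(X,Y)$, $\mathcal O:=\mathcal X\times\mathcal Y$ and $\pi:=\pi_{XY}$. Expanding $H(BUO|V)$ in two ways gives $H(O|V)+H(BU|OV)=H(U|V)+H(BO|UV)$. Hence (3) is equivalent to

$$
H(O|V)\le H(W)+H(BO|UV). \tag{9}
$$

Under (2), $X$ has law $\pi_X$ and is independent of $V$, so the cost of $Q$ equals

$$
D(Q_{O|V}\|\pi|Q_V). \tag{10}
$$

### A. Cardinality Bounds

We use a basic fact of linear programming. On a nonempty bounded set of nonnegative vectors defined by $d$ linear equations, a linear function is optimized at a vertex, and a vertex has at most $d$ nonzero coordinates.

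Any law (2) with constant $U,V$ is feasible, which settles the case $\Delta=\infty$. Otherwise, take a feasible $Q$ of finite cost and discard the values of $V$ that have probability zero.

First vary $Q_V$ alone. Both the cost and $H(BO|UV)-H(O|V)$ are linear in $Q_V$. Minimize the cost while holding this difference and the total mass fixed. At most two values of $V$ remain.

Next, for each $v$, vary $Q_{U|V=v}$ alone. Maximize the linear function $H(BO|U,V=v)$ while holding $Q_{O|V=v}$ fixed. This imposes $|\mathcal O|$ linear equations, whose sum fixes the total mass. The cost is unchanged, (9) still holds, and at most $|\mathcal O|$ values of $U$ remain for each $v$. Since the kernels may depend on $v$, we can relabel these values so that they lie in one set of size $|\mathcal O|$.

On these fixed alphabets, the feasible laws form a compact set and the cost is lower semicontinuous. The infimum is therefore attained.

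### B. Achievability

The upper bound in (5) is trivial if $\Delta=\infty$. So fix a feasible $Q$ of finite cost. Adjoin to it an independent $W\sim P_W$, and put $M:=(W,B)$, with alphabet $\mathcal M$. Then (9) reads

$$
H(O|V)\le H(MO|UV). \tag{11}
$$

*Codebook.* Independently for each $k\in[n]$, draw $V_k\sim Q_V$. Given $V_k$, draw independent labels

$$
U(m^{k-1})\sim Q_{U|V}(\cdot|V_k),\qquad m^{k-1}\in\mathcal M^{k-1}.
$$

We view the strings $m^{k-1}$ as the nodes of a tree. The codebook $\mathcal C$ consists of $V^n$ and all the labels. It is drawn independently of the source and the common randomness.

*Code.* At epoch $k$ both terminals know $M^{k-1}$, where $M_i=(W_i,B_i)$. They look up $U_k:=U(M^{k-1})$. Alice sends $B_k\sim Q_{B|XUV}(\cdot|X_k,U_k,V_k)$, and Bob outputs $Y_k\sim Q_{Y|BUV}(\cdot|B_k,U_k,V_k)$.

Each value of $\mathcal C$ defines a code in the sense of Section I-A, with

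$$
P(m^n,o^n|\mathcal C)=\prod_{k=1}^nQ\big(m_k,o_k\,|\,U(m^{k-1}),V_k\big). \tag{12}
$$

Multiplying by the probability of a codebook $c$ gives

$$
P(c,m^n,o^n)=\prod_{k=1}^n\Big[Q\big(v_k,u(m^{k-1}),m_k,o_k\big)\prod_{\tilde m^{k-1}\ne m^{k-1}}Q\big(u(\tilde m^{k-1})\,|\,v_k\big)\Big]. \tag{13}
$$

Let $T:=(V_k,U_k,M_k,O_k)_{k\in[n]}$ be the trajectory. Two facts can be read off from (13).

- **(a)** The $n$ entries of $T$ are i.i.d. with law $Q_{VUMO}$.
- **(b)** Given $T$, the labels of the unvisited nodes are independent, and each keeps its original law $Q_{U|V}(\cdot|V_k)$.

Define

$$
L:=\frac{P(O^n|\mathcal C)}{\prod_{k=1}^nQ(O_k|V_k)},
$$

which is almost surely positive and finite. By (a),

$$
\mathbb E_{\mathcal C}\,D(P_{O^n|\mathcal C}\|\pi^n)
=\mathbb E\log L+\sum_{k=1}^n\mathbb E\log\frac{Q(O_k|V_k)}{\pi(O_k)}
=\mathbb E\log L+nD(Q_{O|V}\|\pi|Q_V). \tag{14}
$$

The first term is bounded by the following lemma, proved in Appendix A-D.

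**Lemma 1.** *Let $\sigma^2$ be the variance of $\log\frac{Q(M,O|U,V)}{Q(O|V)}$ under $Q$. Then*

$$
\mathbb E\log L\le2\sigma\sqrt n+\log(n|\mathcal O|).
$$

Some fixed codebook does at least as well as the average (14). Taking $Q$ to be a minimizer in (4) gives the upper bound in (5).

### C. Converse

Take any code of length $n$, and let $K$ be uniform on $[n]$ and independent of everything else. As in [4], let $Q$ be the law of

$$
U:=(W^K,B^{K-1}),\qquad V:=(K,O^{K-1}),\qquad (X,B,Y):=(X_K,B_K,Y_K).
$$

The symbol $X_k$ is independent of $(W^k,B^{k-1},O^{k-1})$, and Bob's kernel is determined by $(B,U,V)$. Hence $Q$ has the form (2). Since $W_k$ is independent of $(W^{k-1},B^{k-1},O^{k-1})$, the chain rule gives

$$
\begin{aligned}
nH(O|V)=H(O^n)&\le H(W^nB^nO^n)\\
&=\sum_{k=1}^n\big[H(W)+H(B_kO_k|W^kB^{k-1}O^{k-1})\big]\\
&=n\big[H(W)+H(BO|UV)\big].
\end{aligned} \tag{15}
$$

This is (9), so $Q$ is feasible. By the chain rule for divergence,

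$$
D(P_{O^n}\|\pi^n)=\sum_{k=1}^nD\big(P_{O_k|O^{k-1}}\|\pi|P_{O^{k-1}}\big)=nD(Q_{O|V}\|\pi|Q_V)\ge n\Delta. \tag{16}
$$

This is the lower bound in (5). Dividing (5) by $n$ and letting $n\to\infty$ gives $\Gamma=\Delta$.

### D. Proof of Lemma 1

Put

$$
\xi_i:=\log\frac{Q(M_i,O_i|U_i,V_i)}{Q(O_i|V_i)},\qquad
R:=\max_{0\le k\le n}\Big|\sum_{i\le k}(\xi_i-\mathbb E\xi_i)\Big|,\qquad
G:=\sum_{k=1}^n\frac1{Q(O_k|V_k)}.
$$

By (a), the $\xi_i$ are i.i.d. with variance $\sigma^2$. Their mean is $H(O|V)-H(MO|UV)$, which is nonpositive by (11). Hence $\sum_{i<k}\xi_i\le R$ for every $k\in[n]$.

By (12), $L$ is a sum over paths in the tree:

$$
L=\sum_{m^n}\prod_{i=1}^n\frac{Q\big(m_i,O_i\,|\,U(m^{i-1}),V_i\big)}{Q(O_i|V_i)}. \tag{17}
$$

Condition on $T$. Assign to each path $m^n$ the largest $k\in[n]$ with $m^{k-1}=M^{k-1}$. The first $k$ labels on this path are $U_1,\dots,U_k$, and its later labels belong to unvisited nodes. For $i>k$, averaging the $i$th factor in (17) over its label gives

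$$
\sum_uQ(u|V_i)\frac{Q(m_i,O_i|u,V_i)}{Q(O_i|V_i)}=Q(m_i|O_i,V_i).
$$

By (b), the term of this path therefore has conditional expectation

$$
e^{\sum_{i<k}\xi_i}\cdot\frac{Q(m_k,O_k|U_k,V_k)}{Q(O_k|V_k)}\cdot\prod_{i>k}Q(m_i|O_i,V_i).
$$

To bound the total over the paths assigned to $k$, sum this expression over all $m_k,\dots,m_n$. The last product sums to $1$, and the middle numerator sums to at most $1$. Thus

$$
\mathbb E[L|T]\le\sum_{k=1}^n\frac{e^{\sum_{i<k}\xi_i}}{Q(O_k|V_k)}\le e^RG.
$$

Two applications of Jensen's inequality give

$$
\mathbb E\log L\le\mathbb E\log\mathbb E[L|T]\le\mathbb ER+\log\mathbb EG. \tag{18}
$$

By (a), $\mathbb EG=n\sum_{v,o:\,Q(v,o)>0}Q(v)\le n|\mathcal O|$. Kolmogorov's maximal inequality for sums of independent centered variables states that $\Pr(R\ge r)\le n\sigma^2/r^2$ for $r>0$. Hence

$$
\mathbb ER\le\int_0^\infty\min\{1,n\sigma^2/r^2\}\,dr=2\sigma\sqrt n.
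$$

Substituting these two bounds into (18) proves Lemma 1, and with it Theorem 1. ∎

## Appendix B. Proof of Theorem 2

Now let $O:=(X,Y,Z)$ and $\pi:=\pi_{XYZ}$. The cost is again (10). As in (9), the constraints (7) become

$$
H(O|V)\le H(W)+H(BO|UV),\qquad H(O|V)\le H(W)+H(\hat W)+H(BO|U\hat UV). \tag{19}
$$

### A. Upper Bound

Fix a feasible $Q$ of finite cost; if there is none, there is nothing to prove. Adjoin independent $W$ and $\hat W$, and keep $M=(W,B)$. Draw $V^n$ and the labels $U(m^{k-1})$ as before. Given these, draw a second layer of independent labels

$$
\hat U(m^{k-1},\hat w^{k-1})\sim Q_{\hat U|UV}\big(\cdot\,|\,U(m^{k-1}),V_k\big).
$$

All three terminals know $U_k:=U(M^{k-1})$. Alice and Bob also know $\hat U_k:=\hat U(M^{k-1},\hat W^{k-1})$. Each terminal can therefore apply its kernel from (6).

Include $\hat U_k$ and $\hat W_k$ in the trajectory $T$. Factoring the joint law as in (13) shows that the entries of $T$ are i.i.d. with law $Q$. It also shows that, given $T$, the unvisited labels are generated by their original rules, independently across epochs. In particular, (14) still holds.

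Define $L,\xi_i,\sigma,R,G$ as before. Define $\hat\xi_i,\hat\sigma,\hat R$ in the same way, with $(M,\hat W)$ in place of $M$ and $(U,\hat U)$ in place of $U$. By (19), both $\xi_i$ and $\hat\xi_i$ have nonpositive mean.

Expand $L$ as in (17), now over paths $(m^n,\hat w^n)$. Assign to each path the largest $j\in[n]$ with $(m^{j-1},\hat w^{j-1})=(M^{j-1},\hat W^{j-1})$ and the largest $k\in[n]$ with $m^{k-1}=M^{k-1}$. Then $j\le k$. Given $T$, the term of this path has expectation $\prod_i q_i/Q(O_i|V_i)$, where

$$
q_i=\begin{cases}
Q(m_i,\hat w_i,O_i|U_i,\hat U_i,V_i),& i\le j,\\
Q(m_i,\hat w_i,O_i|U_i,V_i),& j<i\le k,\\
Q(m_i,\hat w_i,O_i|V_i),& i>k.
\end{cases}
$$

Sum this expression over all $\hat w_j,\dots,\hat w_n$ and $m_k,\dots,m_n$. Index $i$ contributes $e^{\hat\xi_i}$ if $i<j$, $e^{\xi_i}$ if $j<i<k$, and $1$ if $i>k$. If $i\in\{j,k\}$, it contributes at most $1/Q(O_i|V_i)$. This last bound is at least $1$, so we may count it twice when $j=k$. Hence

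$$
\mathbb E[L|T]\le\sum_{j\le k}\frac{\exp\big(\sum_{i<j}\hat\xi_i+\sum_{j<i<k}\xi_i\big)}{Q(O_j|V_j)\,Q(O_k|V_k)}\le e^{\hat R+2R}G^2.
$$

As in (18), this gives

$$
\mathbb E\log L\le(2\hat\sigma+4\sigma)\sqrt n+2\log(n|\mathcal O|).
$$

By (14), $\limsup_n\Gamma^{(n)}/n$ is at most the cost of $Q$. Taking the infimum over $Q$ gives the upper bound.

### B. Lower Bound

Define $K,U,V$ and the current symbols as in Appendix A-C, and put $\hat U:=\hat W^K$. Then $X$ is independent of $(U,\hat U,V)$. Bob's kernel is determined by $(B,U,\hat U,V)$ and Charles's by $(B,U,V)$, and the two receivers randomize independently. Hence (6) holds.

The computation (15) gives the first constraint in (19). The same computation with $(W,\hat W)$ in place of $W$ gives the second. So this law is feasible, and the equalities in (16) show that the divergence of the code is $n$ times its cost. ∎

## Appendix C. Proof of Theorem 3

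Let $O:=(S,X,Y,Z)$ and $\pi:=\pi_{SXYZ}$, and replace $B$ by $(A,B)$ in Appendix A. In particular, $M=(W,A,B)$.

For achievability, both terminals know $M^{k-1}$ at epoch $k$. They can therefore look up $U_k$ and apply their kernels from (8), which gives (12). Both (14) and Lemma 1 use only (11), (12) and the law of the codebook, so they apply unchanged.

For the converse, take $U:=(W^K,A^{K-1},B^{K-1})$ and $V:=(K,O^{K-1})$. The pair $(U,V)$ contains the whole past together with $W_K$, and it is independent of $(S_K,X_K)$. The four kernels of the code at epoch $K$ therefore give the factorization (8). Then (15) shows that this law is feasible, and (16) gives the lower bound. ∎
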